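# Twinless strong connectivity under any single failure, in linear time

Claude

*Autonomous unpublished manuscript*

## Abstract

Georgiadis and Kosinas count, in linear total time, the twinless strongly connected components (TSCCs) of $G-v$ for every vertex $v$ that is not a strong articulation point. We remove this restriction by proving a stronger theorem. From any digraph $G$ one can construct in linear time a digraph $\widehat G$ on the same vertices such that, for every $v$, the strongly connected components of $\widehat G-v$ are exactly the TSCCs of $G-v$. This gives the counts for all vertices and all arcs, and an $O(n)$-space single-failure oracle with constant query time. It also gives a linear-time algorithm for 2-twinless blocks, answering a question of Jaberi. No such digraph exists in general for two failures.

## 1. Introduction

Let $G$ be a digraph with $n$ vertices and $m$ arcs, without loops or parallel arcs. Two opposite arcs are *twins*. A digraph is *twinless strongly connected* if it has a strongly connected spanning subgraph without twins. The TSCCs of $G$ are the maximal vertex sets inducing such digraphs. They can be found in linear time [15].

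A *2-twinless block* is a maximal set of at least two vertices in which every two members $x,y$ lie in one TSCC of $G-w$ for all $w\notin\{x,y\}$. A *strong articulation point* or *strong bridge* is a vertex or arc whose deletion increases the number of strongly connected components (SCCs).

### Previous results

- Georgiadis and Kosinas [8] find in linear time all vertices whose deletion increases the number of TSCCs. They also count the TSCCs of $G-v$, provided $v$ is **not** a strong articulation point, and those of $G-a$, provided the arc $a$ is **not** a strong bridge. Treating the remaining cases by recomputation takes $O(mn)$ time.
- Jaberi [13] computes the 2-twinless blocks in $O(n^3)$ time and notes an $O(tm)$ bound, where $t\le n$ is the number of vertices found in [8]. He asks whether linear time is possible.
- Georgiadis, Kefallinos and Kosinas [7] solve the arc-failure analogue of the block problem in linear time.
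- For ordinary strong connectivity, optimal single-failure algorithms are known [5, 6].

To my knowledge, $O(mn)$ was the best worst-case bound both for the full counting problem and for 2-twinless blocks.

### New results

All algorithms are deterministic and run on a word RAM.

**Theorem A.** Given $G$, one can construct in $O(m+n)$ time a digraph $\widehat G$ on $V(G)$ such that the SCCs of $\widehat G$ are the TSCCs of $G$ and, for every vertex $v$, the SCCs of $\widehat G-v$ are the TSCCs of $G-v$.

**Theorem B.** Each of the following can be computed in $O(m+n)$ total time.

1. For **every** vertex $v$, the number of TSCCs of $G-v$ and the sizes of the largest and the smallest.
2. For **every** arc $a$, the number of TSCCs of $G-a$.
3. All 2-twinless blocks.
4. An $O(n)$-space data structure that, for any vertex or arc $f$, decides in $O(1)$ time whether two given vertices lie in one TSCC of $G-f$, and lists the TSCCs of $G-f$ in $O(n)$ time. For two vertices in one TSCC of $G$, it also lists the $k$ other vertices whose deletion separates them in $O(k+1)$ time.

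Theorem A does not extend to two failures. Let $G$ be the complete digraph on four vertices. Deleting two vertices leaves two singleton TSCCs, so $\widehat G$ could have no opposite arcs, and hence at most six distinct arcs. Deleting one vertex leaves a single TSCC, so every vertex of $\widehat G$ would need two out-neighbours. That requires eight arcs.

### Method and credit

Section 3 defines $\widehat G$ as a strong orientation together with certain shortcut arcs, and proves it correct. Sections 4–6 compute the shortcuts.

Several ingredients come from earlier work. The contractions in Section 4 are variants of the auxiliary graphs of [5] and of tight cut contractions [14]. Two rounds of dominator contractions followed by triconnected components is also the strategy used for arc failures in [7]. The relation between vertex–edge cuts and polygons appears in [8, Appendix A]; see also [10]. The description of SCCs by dominators and loops is from [6].

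## 2. Preliminaries

A *mixed graph* $M$ has directed edges (*arcs*) and undirected edges (*links*). Parallel edges are allowed, but loops are not. Walks traverse arcs forwards and links in either direction. Paths are simple. A *cycle* consists of an edge traversed from $x$ to $y$ and a $y$–$x$ path not using that edge. We call $M$ *strong* if all its vertices reach each other. *Bridges* always refer to the underlying undirected multigraph.

A mixed graph has a strong orientation if and only if it is strong and bridgeless [1]. Such an orientation can be found in linear time [3].

A *cell* of $M$ is a maximal vertex set inducing a mixed graph that has a strong orientation. The cells are the 2-edge-connected components of the strong components. Indeed, each of these is strong, because a path between two of its vertices cannot cross a bridge. Write $\tau(M)$ for the partition into cells. If $M$ has no links, its cells are its SCCs.

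Let $M(G)$ be obtained from $G$ by replacing each pair of twins with a link. The TSCCs of $G-v$ are the cells of $M(G)-v$, and likewise without the deletion. We prove Theorem A for the cells of arbitrary mixed graphs.

**Lemma 1.**

(a) Every cycle lies in one cell. An edge lies on a cycle if and only if its ends lie in one cell.

(b) Adding a set of arcs leaves $\tau(M)$ unchanged if, for each added arc $(a,b)$, either $a,b$ lie in one cell of $M$, or $a$ reaches $b$ and $b$ does not reach $a$ in $M$.

(c) Replacing a link $e=\{x,y\}$ by the arc $(x,y)$ leaves $\tau(M)$ unchanged if $e$ lies on no cycle or $y$ reaches $x$ in $M-e$.

*Proof.* (a) A cycle lies in a strong component and uses none of its bridges. An edge inside a cell lies on a directed cycle of a strong orientation of that cell.

(b) Reachability does not change. Each new arc inside a strong component lies inside one of its 2-edge-connected components.

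(c) Orienting a link can only refine the partition. If $e$ lies on no cycle, it lies inside no cell. Otherwise a $y$–$x$ path in $M-e$ forms a cycle with $e$ and so lies in the cell of $e$. That cell stays strong and bridgeless. ∎

We use the following published linear-time algorithms:

- dominator trees and loop nesting trees [2];
- strong bridges [12];
- triconnected components [11, 9];
- set union along the edges of a tree known in advance [4].

Dominators, loops and strong bridges of a mixed graph refer to the digraph in which each link is replaced by two opposite arcs.

## 3. The shortcut construction

### The vertices common to all cycles through a link

Fix a link $e$ and name its ends $x,y$. A *return path* is a $y$–$x$ path in $M-e$. A *forward path* is an $x$–$y$ path in $M-e$. Call $e$ *two-way* if both kinds exist.

For a two-way link, let $W(e)=W_M(e)$ be the set of vertices lying on every return path and every forward path. These are the vertices on every cycle through $e$. By Lemma 1(a), for $w\notin\{x,y\}$,

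$$w\in W(e)\iff x\text{ and }y\text{ lie in different cells of }M-w. \tag{1}$$

All return paths visit $W(e)$ in the same order $<_1$. Otherwise two of them could be spliced to avoid a vertex of $W(e)$. Likewise, all forward paths visit $W(e)$ in the same order $<_2$.

Write $u\sim v$ if $u=v$ or the two orders agree on $\{u,v\}$. Each of $x,y$ is related only to itself.

For $v\notin\{x,y\}$, let $C_v$ be the strong component of $M-v$ containing $x$ and $y$. For a vertex set $C$, put

$$B(C)=\{w\notin C : C\text{ is a strong component of }M-w\}.$$

**Lemma 2.** Let $v\in W(e)\setminus\{x,y\}$ and $u\in W(e)\setminus\{v\}$.

(a) $u\sim v$ if and only if $u\notin C_v$.

(b) The relation $\sim$ is an equivalence relation whose classes are intervals of $<_1$. The class of $v$ is $B(C_v)$.

(c) If $u\sim v$ and $u<_1v$, then every path from $u$ to $C_v$ contains $v$, and every path from $C_v$ to $v$ contains $u$.

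*Proof.* Suppose $u<_1v$ and $v<_2u$. The $y$–$u$ segment of a return path and the $u$–$y$ segment of a forward path both avoid $v$. Hence $u\in C_v$. The other kind of disagreement is symmetric, with $x$ in place of $y$.

Now suppose $a$ precedes $b$ in both orders, so that $a,b\notin\{x,y\}$. We claim that every path from $a$ to $\{x,y\}$ contains $b$. Suppose one does not, and stop it at its first vertex in $\{x,y\}$. If it ends at $x$, prepend the $y$–$a$ segment of a return path. If it ends at $y$, prepend the $x$–$a$ segment of a forward path. The resulting walk contains a return or forward path avoiding $b$, a contradiction. Symmetrically, every path from $\{x,y\}$ to $b$ contains $a$.

Thus $a\notin C_b$ and $b\notin C_a$, which completes (a). The set $C_b$ is strong, contains $x$ and avoids $a$, so $C_b\subseteq C_a$. By symmetry $C_a=C_b$. Extending paths inside this common component gives (c).

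We have shown that $u\sim v$ implies $u\in B(C_v)$. Conversely, let $w\in B(C_v)$. By (1), $x$ and $y$ lie in different cells of $M[C_v]$, and hence of $M-w$. So $w\in W(e)$, and $w\sim v$ by (a). Therefore, on $W(e)\setminus\{x,y\}$, the relation $u\sim v$ means $C_u=C_v$, and it is an equivalence relation.

Finally, suppose $a<_1z<_1b$ with $a\sim b$ and $z$ in another class. Then $b<_2z<_2a$, contradicting $a\sim b$. So the classes are intervals. ∎

For distinct $u,v$ in a class $B(C)$, the statement "every path from $u$ to $C$ contains $v$" cannot also hold with $u,v$ exchanged. By (c), **the order inside a class $B(C)$ therefore depends only on $C$**, not on the link.

A *shortcut* of $e$ is a pair $(a,b)$ such that $b$ immediately follows $a$ in $<_1$ and $a\not\sim b$. Thus a shortcut joins the last vertex of one class to the first vertex of the next.

### Correctness

**Proposition 3.** Let $M$ have a strong orientation $O$, and suppose every link is two-way. Name the ends of each link so that $O$ directs it from $x$ to $y$. Let $A$ be the set of shortcuts $(a,b)$, over all links, for which $O$ has no arc from $a$ to $b$. Then for every vertex $w$, the SCCs of $(O+A)-w$ are the cells of $M-w$.

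*Proof.* **Step 1: $\tau((M+A)-w)=\tau(M-w)$ for every $w$.**

Let $(a,b)\in A$ be a shortcut of $e$, with $w\notin\{a,b\}$. We check the condition of Lemma 1(b) in $M-w$.

If $w\notin W(e)$, some cycle through $e$ avoids $w$. It contains $a$ and $b$, so they lie in one cell.

Let $w\in W(e)$. Since $a,b$ are consecutive in $<_1$, the $a$–$b$ segment of every return path avoids $w$. So $a$ reaches $b$ in $M-w$. We may assume that $a,b$ lie in one strong component $Z$ of $M-w$, and must show that they lie in one cell.

Since $a\not\sim b$, we have $b<_2a$. The $b$–$a$ segment of every forward path also avoids $w$. Otherwise $b<_2w<_2a$, so $w\notin\{x,y\}$ and $w$ is equivalent to exactly one of $a,b$. By Lemma 2(a), exactly one of $a,b$ would lie in $C_w$, although both lie in $Z$.

Suppose a bridge $f$ of $M[Z]$ separates $a$ from $b$. All the segments just considered stay in $Z$, so they all use $f$. Both ends of $f$ therefore belong to $W(e)$. The $a$–$b$ segment of a return path contains no vertices of $W(e)$ other than $a$ and $b$, so $f$ joins $a$ and $b$. Since $O$ is strong, it contains a return path, and this path traverses $f$ from $a$ to $b$. This contradicts $(a,b)\in A$.

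**Step 2: orienting the links.**

Starting from $M+A$, orient the links one at a time as in $O$. We show that the current graph $N$ always satisfies $\tau(N-w)=\tau(M-w)$ for every $w$.

Let $e=\{x,y\}$ be the next link. There is nothing to prove for $w\in\{x,y\}$. For other $w$, by Lemma 1(c), it suffices to show that if $N-w-e$ has an $x$–$y$ path $P$, then it also has a $y$–$x$ walk.

The path $P$ is a forward path of $e$ in $M+A$. By Step 1 and (1), $W_{M+A}(e)=W_M(e)$. The order $<_2$ is also the same in both graphs, because a forward path of $M$ is one of $M+A$. So $P$ visits all of $W_M(e)$ in the order $<_2$. In particular $w\notin W_M(e)$.

Let $a<_1b$ be consecutive in $W_M(e)$.

- If $a\sim b$, then $P$ contains an $a$–$b$ segment.
- If $a\not\sim b$, then $O+A$ has an arc $(a,b)$. This arc is not the orientation of $e$, because $x$ is last in $<_1$. So $N-e$ has an edge traversable from $a$ to $b$.

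In both cases $a$ reaches $b$ in $N-w-e$. Concatenation gives the required walk.

At the end $N=O+A$ has no links, so the cells of $N-w$ are its SCCs. ∎

The sets $W(e)$ can have quadratic total size. We must therefore find the shortcuts without listing these sets.

## 4. Selecting one vertex from each class

Let $M$ be strong, with a root $s$. A vertex $a$ *dominates* $u$ if every $s$–$u$ path contains $a$. Let $D$ be the dominator tree, $d(a)$ the parent of $a$, and $D(a)$ the set of descendants of $a$, including $a$. We use two standard facts.

- **(D1)** A walk can enter $D(a)$ only at $a$.
- **(D2)** The vertex $a$ reaches every vertex of $D(a)$ inside $D(a)$.

For a vertex $p$, the *sibling graph* $S_p$ has the children of $p$ as its vertices. It has an arc $a\to b$, for $a\ne b$, if some edge can be traversed from $D(a)$ to $b$.

For an SCC $X$ of $S_p$, put $U=\bigcup_{a\in X}D(a)$. Define $\pi(u)=a$ for $u\in D(a)$ with $a\in X$, and $\pi(u)=p$ for $u\notin U$. Contract each fibre of $\pi$, delete loops, and merge parallel arcs of the same direction. The resulting mixed graph $Q$ on $X\cup\{p\}$ is a *piece* with root $p$.

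The following property will be used repeatedly.

- **(E)** A walk that leaves $U$ and re-enters it visits $p$ in between.

Indeed, an excursion avoiding $p$ stays in $D(p)\setminus\{p\}$ by (D1). Again by (D1), it gives a walk in $S_p$ from $X$ to $X$ through a child outside $X$. This is impossible because $X$ is an SCC.

**Lemma 4.**

(a) Every link of $M$ survives in exactly one piece, and has the same ends there.

(b) Both $Q$ and $Q-p$ are strong. For each $a\in X$, the root $p$ reaches every vertex in $Q-a$.

(c) All pieces have total size $O(m+n)$ and can be built in that time.

*Proof.* (a) A link surviving in $Q$ has exactly one end in some $D(a)$ with $a\in X$. By (D1), this end is $a$, and the other end lies in $D(p)$. Applying (D1) once more, the other end is $p$ or a sibling $b$ of $a$. In the latter case $S_p$ has arcs both ways between $a$ and $b$, so $b\in X$. Thus the ends are unchanged and determine the piece.

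For existence, some end $a$ of the link does not dominate the other end. The link survives in the piece with $a\in X$.

(b) The graph $Q$ is a contraction of a strong graph, and $Q-p$ is strong because $X$ is an SCC of $S_p$. For distinct $a,b\in X$, some $s$–$b$ path avoids $a$ and hence $D(a)$. Its image is a $p$–$b$ walk in $Q-a$.

(c) If an edge can be traversed from $u$ to $b\ne s$, then $u\in D(d(b))$. When $u\ne d(b)$, the child of $d(b)$ above $u$ can be read in constant time during a traversal of $D$ that stores the current root path in an array. This builds all sibling graphs. After computing their SCCs, we obtain all links of the pieces and all their arcs with a non-root head. Each edge of $M$ contributes at most one of these.

An arc $(a,p)$ is present exactly when some arc goes from $D(a)$ to a sibling outside $X$, or to a vertex outside $D(p)\setminus\{p\}$. The first condition is detected in the scan above. For the second, number $D$ in preorder and compute bottom-up the least and greatest head of an arc with tail in $D(a)$. Compare these with the interval occupied by $D(p)\setminus\{p\}$.

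In total there are at most $2n$ vertices and $m+n$ edges. ∎

**Lemma 5.** Let $e$ be a two-way link of $M$, and let $Q$ be its piece.

(a) Every return (forward) path $P$ in $M$ projects to a return (forward) path in $Q$. Its vertices are those of $P$ in $V(Q)$, in the same order. Its links are links of $P$, traversed in the same direction.

(b) $W_Q(e)=W_M(e)\cap V(Q)$, with the induced orders.

(c) Every class of $W_M(e)$ meets $V(Q)$.

*Proof.* (a) Split $P$ into maximal *runs* on which $\pi$ is constant. Both ends of $P$ lie in $V(Q)$. By (D1), a run in $D(a)$ starts at $a$. A run outside $U$ contains $p$: either it contains an end of $P$, or (E) applies. So every run contains its own image. Since $P$ is simple, different runs have different images. This proves (a).

(b) Part (a) shows that $e$ is two-way in $Q$ and that $W_Q(e)\subseteq W_M(e)$, with the induced orders.

For the other inclusion, we lift each arc $(a,b)$ of $Q$ to an $a$–$b$ walk in $M-e$ inside $\pi^{-1}(a)\cup\pi^{-1}(b)$. Take a preimage arc $(u,u')$.

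- If $a\ne p$, join $a$ to $u$ inside $D(a)$, using (D2). If $a=p$, any $p$–$u$ path avoids $U$, by (E).
- If $b\ne p$, then $u'=b$. If $b=p$, any $u'$–$p$ path avoids $U$, by (E).

Apart from the arc $(u,u')$, the walk uses only edges inside fibres, so it avoids $e$. Links lift to themselves. Hence a return or forward path of $Q$ avoiding a vertex $v\in V(Q)$ yields one of $M$ avoiding $v$.

(c) Let $w\in W_M(e)\setminus V(Q)$ and $v=\pi(w)$. On every return or forward path, the run containing $w$ also contains $v$. So $v\in W_M(e)$. We show that $v\sim w$.

If $v\ne p$, then $v$ starts the run and precedes $w$ in both orders.

Let $v=p$, and suppose $w$ precedes $p$ on one path and follows $p$ on another. On the first path, the run is not initial, since an initial run would start at $p$. This gives a walk from $U$ to $w$ avoiding $p$. Similarly, the second path gives a walk from $w$ to $U$ avoiding $p$. Together they contradict (E). ∎

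Now apply the construction a second time. Reverse the arcs of each piece $Q$, form the pieces of the reversed graph with respect to its root $p$, and reverse their arcs back. Call the resulting graphs *cores*. They are built in linear total time, and every link lies in exactly one core.

**Lemma 6.** If $R$ is a core, then $R-v$ is strong for every vertex $v$. If $R$ contains the two-way link $e$ of $M$, then Lemma 5(a) holds for $R$, and $W_R(e)$ consists of exactly one vertex from each class of $W_M(e)$, with the induced orders.

*Proof.* Let $R$ have root $q$ and come from the piece $Q$ with root $p$. By Lemma 4(b) for the reversed graph, $R-q$ is strong, and every vertex reaches $q$ in $R-a$ whenever $a\ne q$.

Let $a,b$ be distinct non-root vertices of $R$. Neither is $p$, so $Q-a$ has a $p$–$b$ path by Lemma 4(b). By (D1) for the reversed graph, the fibre of $a$ in the second contraction can be left only from $a$. The path therefore avoids that fibre, and its image is a $q$–$b$ walk in $R-a$. So $R-a$ is strong.

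Reversing all arcs exchanges return and forward paths and reverses them. It therefore preserves $W(e)$ and $\sim$, and we can apply Lemma 5 twice. This gives every remaining claim except that no class is represented twice.

In $R$ we have $C_v=V(R)\setminus\{v\}$ for every $v\notin\{x,y\}$. By Lemma 2(a), all classes of $W_R(e)$ are singletons. ∎

## 5. Reading the shortcuts from polygons

By Lemma 6, the underlying multigraph of a core with at least three vertices is 2-connected. We use its decomposition into triconnected components [11, 9], which has the following properties.

- It is a tree of *skeletons* of linear total size. Each skeleton is a polygon (a cycle of length at least three), a bond (at least three parallel edges), or a simple 3-connected graph. No two polygons are adjacent.
- Every edge of the graph is a *real* edge of exactly one skeleton. The other skeleton edges are *virtual* and are paired along the edges of the tree.
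- The graph is recovered by gluing the skeletons along paired virtual edges and deleting those edges. Thus each virtual edge stands for a connected subgraph attached to the rest only at its two ends.

**Lemma 7.** Let $e=\{x,y\}$ be a two-way link in a core $R$. If $e$ is a real edge of a polygon $\Gamma$, then $W_R(e)=V(\Gamma)$. In that case every return path visits the vertices of $\Gamma-e$ in order and uses all its real edges. Otherwise $W_R(e)=\{x,y\}$.

*Proof.* The case of two vertices is trivial. Let $v\notin\{x,y\}$. Since $R-v$ is strong, (1) shows that $v\in W_R(e)$ exactly when $e$ is a bridge of $R-v$. Equivalently, $v$ lies on every undirected $x$–$y$ path avoiding $e$.

Deleting an edge from a bond or a 3-connected skeleton leaves two internally disjoint paths between its ends. These expand to internally disjoint paths of the underlying graph. This settles the case in which $e$ is not in a polygon.

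Suppose $e$ lies in the polygon $\Gamma$. Every undirected $x$–$y$ path avoiding $e$ passes in order through the subgraphs represented by the edges of $\Gamma-e$. It therefore uses all vertices and real edges of $\Gamma-e$. Each virtual edge of $\Gamma$ leads to a bond or a 3-connected skeleton, so its subgraph contains two internally disjoint paths between its ends. No other vertex is therefore unavoidable. ∎

Assume now the hypotheses of Proposition 3. If a link $e$ lies in no polygon, Lemmas 6 and 7 give $W_M(e)=\{x,y\}$. Its only shortcut is $(y,x)$.

Consider a polygon $\Gamma$ containing a link. Number its vertices cyclically as $v_0,\dots,v_{k-1}$, in the direction in which $O$ orients one chosen link of $\Gamma$. Project a return path of that link contained in $O$. By Lemmas 6 and 7, it traverses all other links of $\Gamma$ in the same cyclic direction. So $O$ orients all links of $\Gamma$ in this direction.

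With indices modulo $k$, let $C_i$ be the strong component of $M-v_i$ containing $v_{i+1}$. Put

$$B_i=\begin{cases}\{v_i\}&\text{if }v_i\text{ is an end of a link of }\Gamma,\\ B(C_i)&\text{otherwise.}\end{cases}$$

**Lemma 8.** For every link $e$ of $\Gamma$, the classes of $W_M(e)$ are the sets $B_i$. The $k$ pairs

$$(\operatorname{last}B_i,\ \operatorname{first}B_{i+1}),\qquad 0\le i<k, \tag{2}$$

are exactly the shortcuts of $e$ together with the arc of $O$ that orients $e$.

*Proof.* By Lemmas 6 and 7, the vertices $v_i$ represent the classes, in cyclic order. If $v_i$ is an end of $e$, its class is $\{v_i\}$.

Otherwise, Lemma 2(a) puts all other vertices of $\Gamma$ in $C_{v_i}$. So $C_{v_i}=C_i$, and the class of $v_i$ is $B(C_i)$. If $v_i$ is an end of another link of $\Gamma$, then $C_i\cup\{v_i\}$ induces a strong graph, which forces $B(C_i)=\{v_i\}$.

The order inside each class is independent of $e$, as noted after Lemma 2. The claim about (2) now follows from the definition of shortcuts. ∎

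Thus one list of $k$ pairs serves all links of $\Gamma$. It remains to find the first and last vertex of each $B(C_i)$.

## 6. Finding the ends of the classes

**Lemma 9.** Let $M$ be strong, and let $k$ pairs $(v,z)$ be given. For each pair, let $C$ be the strong component of $M-v$ containing $z$. Assume that $C=C_v$ for some two-way link $e$ with $v\in W(e)$, as in Lemma 2. Then the first and last vertices of all the sets $B(C)$ can be found in $O(m+n+k)$ total time.

*Proof.* Write $B=B(C)$, and write $\prec$ for its order. By Lemma 2(c), whenever $u\prec t$,

$$\text{every }u\text{–}C\text{ path contains }t,\quad\text{and every }C\text{–}t\text{ path contains }u. \tag{3}$$

Fix a root $s$. Primes denote objects of the reversed graph. A vertex *postdominates* its descendants in $D'$. We have $s\in C$ exactly when $v$ neither dominates nor postdominates $z$. This can be tested in constant time.

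**Case 1: $s\in C$.**

For distinct vertices, write $u\lhd t$ if $u$ dominates $t$ and $t$ postdominates $u$. Then neither vertex is $s$. The strong component of $s$ in $M-u$ avoids $t$, and its strong component in $M-t$ avoids $u$. These two components are therefore equal. Hence $u\lhd t$ implies that $u\in B$ if and only if $t\in B$. By (3), the relations $\prec$ and $\lhd$ coincide on $B$.

Let $u\prec t$ be consecutive in $B$. Suppose a vertex $r$ lies strictly between them in $D$. Then $r$ lies on every $u$–$t$ path. As $t$ postdominates $u$, so does $r$. Thus $u\lhd r$, which gives $r\in B$ and $u\prec r\prec t$, a contradiction. So $d(t)=u$, and symmetrically $d'(u)=t$. Conversely, these two equalities imply $u\lhd t$.

The arcs $u\to t$ with $d(t)=u$ and $d'(u)=t$ form disjoint directed paths. We have shown that $B$ is the maximal such path containing $v$, possibly a single vertex. The ends of all these paths can be tabulated in $O(n)$ time.

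**Case 2: $s\notin C$.**

Run a depth-first search from $s$, with preorder numbers $\operatorname{pre}$. The *loop* $L(c)$ is the set of DFS descendants of $c$ that reach $c$ using only descendants of $c$. We use these standard facts (see [6]):

- Each loop induces a strong graph.
- Every set inducing a strong graph is contained in the loop of its first vertex in preorder.
- The loops are the vertex sets of the subtrees of the *loop nesting tree* $H$, rooted at $s$. Write $h(c)$ for the parent of $c$ in $H$.
- Preorder numbers increase downwards in both $H$ and $D$.

We also need the following fact from [6], whose short proof we include.

**(L)** If $w$ is a proper dominator of $u$, the strong component of $M-w$ containing $u$ is $L(r)$, where $r$ is the highest $H$-ancestor of $u$ with $\operatorname{pre}(r)>\operatorname{pre}(w)$.

Indeed, $w$ dominates the whole component, so the component lies in a loop whose first vertex comes after $w$. Conversely, every such loop containing $u$ is strong and avoids $w$, so it lies in the component.

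A *threshold query* asks for the highest ancestor of a given vertex whose preorder number is at least a given value. A batch of $k$ such queries in $H$ or $D$ takes $O(n+k)$ time. Bucket the queries by threshold and process the vertices in decreasing preorder. Unite each vertex with its children, and answer the queries with that threshold by find operations [4]. The same applies to $H'$ and $D'$.

By (L) or its reverse, one threshold query identifies $C$ as a subtree of $H$ or $H'$. For every subtree of these trees, precompute its size and its first vertex in each of the two preorders. We then know $|C|$, the first vertex $c$ of $C$ in $\operatorname{pre}$, and the first vertex $c'$ of $C$ in $\operatorname{pre}'$.

Since $C$ is strong, a vertex outside $C$ dominates either all of $C$ or none of it. Those that dominate it are exactly the proper $D$-ancestors of $c$. Let $B^+$ consist of the members of $B$ that dominate $C$, and $B^-$ of those that postdominate it. Since $s\notin C$, we have $B=B^+\cup B^-$.

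Since $C\subseteq L(c)$, fact (L) shows that $B^+$ is empty if $|C|\ne|L(c)|$. Otherwise it gives

$$B^+=\{w: w\text{ is a proper }D\text{-ancestor of }c,\ \operatorname{pre}(w)\ge\operatorname{pre}(h(c))\}.$$

So emptiness is tested in constant time. If nonempty, $B^+$ is a path of $D$ with bottom $d(c)$, and one threshold query finds its top. The symmetric statements hold for $B^-$.

By (3), if $u\in B^+$ and $u\prec t$, then every $s$–$C$ path visits $u$ and later $t$. Hence $B^+$ is a suffix of $B$, ordered downwards in $D$. Symmetrically, $B^-$ is a prefix of $B$, ordered upwards in $D'$. Therefore

$$\operatorname{first}B=\begin{cases}d'(c')&\text{if }B^-\ne\emptyset,\\ \text{top of }B^+&\text{otherwise,}\end{cases}
\qquad
\operatorname{last}B=\begin{cases}d(c)&\text{if }B^+\ne\emptyset,\\ \text{top of }B^-&\text{otherwise.}\end{cases}$$

The computation uses two rounds of $O(k)$ threshold queries. ∎

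## 7. Proofs of the theorems

### Proof of Theorem A

Let $M=M(G)$, or let $M$ be any mixed graph. Every cell of $M-v$ lies inside a cell of $M$. We may therefore treat the cells of $M$ separately and take the disjoint union of the outputs. So assume that $M$ is a single cell.

1. Compute a strong orientation $O$.
2. Replace every link that is not two-way by its arc in $O$.
3. Build the cores of the resulting mixed graph and their triconnected components.
4. For each remaining link in no polygon, oriented $(x,y)$ by $O$, generate the arc $(y,x)$.
5. For each polygon containing a link, generate the arcs (2), using Lemma 9.
6. Output $O$ together with the generated arcs, with duplicates removed.

We first justify Step 2. A link oriented $(x,y)$ has a return path in $O$. It has no forward path exactly when $(x,y)$ is a strong bridge, so these links can be found in linear time. No cycle traverses such a link from $y$ to $x$. Orienting all of them therefore preserves every cycle. The remaining links stay two-way. By Lemma 1(a), the cells are the connected components formed by the edges lying on cycles, so every partition $\tau(M-v)$ is preserved.

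Proposition 3 now applies. By Section 5, the output is $O+A$ up to duplicate arcs. It is strong because it contains $O$, and it has the required SCCs after every vertex deletion.

The cores and skeletons have linear total size. Step 5 makes at most one request to Lemma 9 per polygon vertex, and all requests are answered in one batch. The total time is $O(m+n)$. ∎

### Proof of Theorem B

For a strongly connected digraph, Georgiadis, Italiano and Parotsidis [6] compute in linear total time the number of SCCs, and the largest and smallest SCC size, after each vertex deletion. In linear time they also build an $O(n)$-space structure that:

- tests in $O(1)$ time whether a vertex separates two given vertices;
- lists the SCCs after a vertex deletion in $O(n)$ time;
- lists the $k$ vertices separating two given vertices in $O(k+1)$ time.

Apply this to each SCC of $\widehat G$. A deletion affects only its own component, so Theorem A gives item 1 and the vertex-failure statements of item 4.

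The *vertex-resilient blocks* of a digraph are the maximal sets in which every two members remain strongly connected after deleting any other vertex. They are computable in linear time [5]. By Theorem A, those of $\widehat G$ with at least two vertices are the 2-twinless blocks of $G$. This proves item 3.

For arc failures we may assume that $G$ is twinless strongly connected. Let $F$ be the union of a spanning in-tree and a spanning out-tree of a strong orientation of $M(G)$. Then $|F|\le 2n-2$ and $F$ contains no pair of twins. Deleting an arc outside $F$ leaves a single TSCC. Arcs of $F$ are recognised in constant time from the parent pointers.

Build a mixed graph $M^*$ from $M(G)$ by treating each $a=(x,y)\in F$ as follows, with new vertices $t_a$ and $z_a$.

- If $a$ has no twin in $G$, replace it by the arcs $(x,t_a)$, $(t_a,x)$ and $(t_a,y)$.
- If $a$ has a twin in $G$, replace the link $\{x,y\}$ by the link $\{x,z_a\}$ and the arcs $(z_a,t_a)$, $(t_a,y)$ and $(y,z_a)$.

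Each gadget contains a directed cycle whose contraction restores the original edge. Contracting a cycle preserves reachability and the bridges of the strong components, and hence the cells.

Deleting $t_a$ removes a gadget of the first kind. In a gadget of the second kind it leaves the route $y,z_a,x$, which a cycle can traverse only in that direction. This route acts as the surviving twin $(y,x)$.

Consequently the cells of $M^*-t_a$, restricted to $V(G)$, are the TSCCs of $G-a$. The only possible cell disjoint from $V(G)$ is $\{z_a\}$. It occurs exactly when $z_a$ and $y$ lie in different cells, which one oracle query decides.

The graph $M^*$ has $O(n)$ vertices and $O(m+n)$ edges. Applying the mixed-graph form of Theorem A to $M^*$, followed by [6], proves item 2 and the rest of item 4. ∎
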